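\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{prob}[lem]{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cc}{\tilde\sigma}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{A second gap in the symmetric crosscap spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no finite group has symmetric crosscap number $8883$. This gives a negative answer to the question whether $3$ is the only positive integer that is not the symmetric crosscap number of a group. We also construct groups showing that $699$, the first value left undecided by Bacelo, Etayo and Mart\'inez, does occur, and that the values which do not occur have density zero.

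\bigskip\noindent
{\bf Keywords:} Symmetric crosscap number, non-orientable surface, automorphism group.
\end{abstract}

\section{Introduction}

Every finite group acts faithfully on closed surfaces, and the least genus of such a surface is a classical invariant of the group. A basic question is which integers arise in this way. For orientation-preserving actions, May and Zimmerman~\cite{MZ} showed that every non-negative integer does. Conder and Tucker~\cite{CT} studied the same question for arbitrary actions on orientable surfaces.

The least genus of a closed non-orientable surface on which $G$ acts faithfully is the \emph{symmetric crosscap number} $\cc(G)$. A positive integer that is not of the form $\cc(G)$ is called a \emph{gap}. Tucker~\cite{Tu} determined the groups with $\cc(G)\le2$, and May~\cite{May} proved that $3$ is a gap. This raised the following problem; see~\cite{BEM}.

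\begin{prob}\label{prob}
Is $3$ the only gap?
\end{prob}

The work done since then has consisted in filling possible gaps. The families of Etayo and Mart\'inez~\cite{EM} and of Etayo, Gromadzki and Mart\'inez~\cite{EGM} show that every gap is congruent to $3$ modulo $12$. Bacelo, Etayo and Mart\'inez~\cite{BEM} obtained further necessary conditions, after which the first undecided value was $699$. To our knowledge no gap other than $3$ has been found. Our first theorem shows that gaps are rare.

\begin{theorem}\label{exist}
Let $k\equiv1\pmod{12}$ be a positive integer with a prime divisor $\ell$ such that $\ell\not\equiv11\pmod{12}$ and $k/\ell\not\equiv-1\pmod\ell$. Then $k+2$ is not a gap. In particular $699$ is not a gap, and the number of gaps up to $X$ is
$O\big(X(\log\log X/\log X)^{3/4}\big)$.
\end{theorem}

Our main result answers Problem~\ref{prob} in the negative.

\begin{theorem}\label{main}
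There is no finite group $G$ with $\cc(G)=8883$.
\end{theorem}

The method has a parallel in the work of Hou, Feng and Leemans~\cite{HFL} on regular $3$-polytopes of order $2^n$. They use cyclic normal subgroups generated by powers of a rotation. Enlarging such a subgroup changes one entry of the type in a controlled way, and factoring it out reduces a classification to smaller groups. We use an operation resembling the first for Theorem~\ref{exist} and one resembling the second for Theorem~\ref{main}. We also observe that a cyclic normal subgroup can often be moved from one rotation to another, or detached from all rotations, and that this produces a smaller surface.

The use of Sylow subgroups and of the Gorenstein--Walter theorem on surfaces of odd Euler characteristic is taken from the theory of regular maps. It is due to Breda d'Azevedo, Nedela and \v Sir\'a\v n~\cite{BNS} and to Conder, Poto\v cnik and \v Sir\'a\v n~\cite{CPS}; see \cite{CGS,LT} for recent developments. Those papers concern quotients of triangle groups, whereas here all signatures have to be considered.

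The proofs require no machine computation. We do not claim that $8883$ is the smallest gap after $3$, and we do not decide whether there are infinitely many gaps.

\section{Background results}

\subsection{Actions on surfaces}

Let a finite group $G$ act faithfully on a closed connected surface $S$. The quotient $S/G$ is an orbifold with \emph{cone points} in its interior and \emph{corners} on its boundary. Together they are the \emph{branch points}. A cone point of order $m$ has a cyclic stabiliser of order $m$, and we give it the \emph{weight} $1-1/m$. A corner of order $n$ has a dihedral stabiliser of order $2n$, and we give it the weight $\frac12(1-1/n)$.

Let $-\nu$ be the Euler characteristic of the surface underlying $S/G$. The \emph{area} $\mu$ of the action is $\nu$ plus the sum of all weights. The Riemann--Hurwitz formula reads
\[
-\chi(S)=|G|\,\mu ,
\]
and $\mu>0$ implies $\mu\ge1/84$. If $S$ is non-orientable, its genus is $2-\chi(S)$, and $S/G$ is non-orientable or has boundary. Thus $\nu\ge-1$. If $\nu=-1$ the quotient is a disc or a projective plane, and if $\nu=0$ it is an annulus, a M\"obius band or a Klein bottle. A \emph{polygon} is a disc without cone points, and we describe it by the orders of its corners.

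The next proposition is standard; see~\cite{BEGG,Si}. We write $o(x)$ for the order of $x$.

\begin{prop}\label{gens}
A group $G$ acts on a closed surface with a given quotient orbifold if and only if it is generated by
\begin{itemize}
\item an element $x_i$ of order $m_i$ for each cone point of order $m_i$;
\item for each boundary component, with corners of orders $n_1,\dots,n_j$ $(j\ge0)$, an element $e$ and involutions $c_0,\dots,c_j$ (the \emph{reflections}) with $o(c_{i-1}c_i)=n_i$ and $c_j=e^{-1}c_0e$;
\item two elements $v_i,w_i$ for each handle if the quotient is orientable, and one element $d_i$ for each crosscap if it is not,
\end{itemize}
such that $\prod x_i\prod e\prod[v_i,w_i]=1$ or $\prod x_i\prod e\prod d_i^2=1$, respectively. The surface is orientable if and only if some homomorphism $G\to\{\pm1\}$ sends all reflections and all $d_i$ to $-1$ and the other generators to $1$.
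\end{prop}

An action on a non-orientable surface will be called \emph{non-orientable}. An element \emph{survives} in a quotient group if its image there is non-trivial.

\begin{prop}\label{pair}
If $G=\gen{x,y}$ with $x,y\ne1$, then $G$ has a non-orientable action of area $1-1/o(x)-1/o(y)$.
\end{prop}

\begin{proof}
Take two cone points with generators $x$ and $y$. If $o(xy)$ is even, use a disc whose reflection is the involution of $\gen{xy}$. Otherwise use a projective plane, with $d_1\in\gen{xy}$ and $d_1^2=(xy)^{-1}$. A homomorphism that is trivial on $x$ and $y$ is trivial, so the action is non-orientable.
\end{proof}

\begin{prop}\label{survive}
Consider a non-orientable action of $G$, and a non-trivial quotient $F$ of $G$ with trivial centre in which no reflection survives. Assume that $F$ is not dihedral if $S/G$ is a Klein bottle. If $\nu=0$ then at least one $x_i$ survives in $F$, and if $\nu=-1$ then at least two do. In particular, if $|F|$ is odd and all its prime divisors are at least $r$, then $\nu$ and the weights of the cone points add up to at least $1-2/r$.
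\end{prop}

\begin{proof}
Otherwise the product relation shows that $F$ is cyclic, unless $S/G$ is a Klein bottle. In that case $d_1^2=d_2^{-2}$ is central in $F$, hence trivial, and $F$ is dihedral.
\end{proof}

\subsection{Group theory}

Call a decomposition $G=A\rtimes H$ \emph{reduced} if $A$ is cyclic of odd order, $\gcd(|A|,|H|)=1$ and $C_A(H)=1$. Let $A_{(\ell)}$ be the Sylow subgroup of $A$ for a prime $\ell$ dividing $|A|$. The group $G$ induces on it a non-trivial group of automorphisms of order dividing $\ell-1$. So an element of $G$ that does not centralise $A_{(\ell)}$ fixes none of its non-trivial elements, and has order prime to $\ell$.

The action of $G$ on the $\ell$ cosets of $A^\ell H$ is by affine maps of $\Z_\ell$. We denote the image by $F_\ell$. It is a Frobenius group, so it has trivial centre.

\begin{prop}\label{lift}
Let $G=A\rtimes H$ be reduced.
\begin{enumerate}
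\item[(1)] A subset generates $G$ if and only if it generates $G/A$ and has no common fixed point in any $F_\ell$.
\item[(2)] Every generating pair of $G/A$ lifts to a generating pair of $G$. The first lift may be prescribed, provided that it survives in every $F_\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
If $JA=G$ for a proper subgroup $J$, then $J\cap A\le A^\ell$ for some $\ell$. The image of $J$ in $F_\ell$ then has order prime to $\ell$, and so fixes a point. This gives (1). Multiplying by an element of $A_{(\ell)}$ changes the image in $F_\ell$ by an arbitrary translation and does not affect the other primes. Thus the first lift can be made to survive in every $F_\ell$, where it then has at most one fixed point, and the second can be made to move that point.
\end{proof}

The following description goes back to Zassenhaus and Suzuki~\cite{Su}. We count the Klein four-group as dihedral, and write $O$ for the largest normal subgroup of odd order in $G$.

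\begin{prop}\label{structure}
Suppose that the Sylow subgroups of odd order in $G$ are cyclic, and that a Sylow $2$-subgroup $T$ is cyclic (possibly trivial) or dihedral. Then one of the following holds.
\begin{enumerate}
\item[(1)] $T$ is cyclic, and $G=A\rtimes\gen y$ is reduced with $A=G'$.
\item[(2)] $T$ is dihedral, and $G=A\rtimes(B\times T)$ is reduced with $B$ cyclic of odd order.
\item[(3)] $T$ is dihedral, and $G/O\cong\PSL_2(p)$ or $\PGL_2(p)$ for an odd prime $p$. There is a minimal normal subgroup $K$ with $K\cap O=1$, where $K\cong\Z_2^2$ if $p=3$ and $K\cong\PSL_2(p)$ if $p\ge5$. The group $G/K$ is as in $(1)$, its order is not divisible by $4$, and $\gcd(|K|,|O|)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is the classical description of groups with cyclic Sylow subgroups~\cite[Chapter 5]{Is}. Let $T$ be dihedral. By the Gorenstein--Walter theorem~\cite{GW}, $G/O$ is $T$, or $A_7$, or lies between $\PSL_2(q)$ and $\mathrm{P\Gamma L}_2(q)$ for an odd prime power $q$. Our hypothesis excludes $A_7$ and forces $q$ to be prime.

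If $G/O\cong T$, then $G$ is supersolvable and $G'$ is nilpotent. A cyclic Sylow subgroup either lies in $G'$ or meets it trivially~\cite[Chapter 5]{Is}. So the odd part $A$ of $G'$ is a cyclic normal Hall subgroup, and (2) follows.

In the remaining case, $G'$ centralises the cyclic groups $O'$ and $O/O'$. Hence the $2$-subgroups and the perfect subgroups of $G'$ centralise $O$. For $p=3$, let $K$ be the Sylow $2$-subgroup of the preimage of the normal four-group of $G/O$. For $p\ge5$, let $K$ be the last term of the derived series. Then $K\cap O\le Z(K)\cap K'$, and this group has no element of odd prime order because the corresponding Sylow subgroups are abelian~\cite[Theorem 5.3]{Is}. Now (3) follows.
\end{proof}

For a prime $p\ge5$ we use these standard facts~\cite[Chapter II]{Hu}. Element orders in $\PGL_2(p)$ divide $p$, $p-1$ or $p+1$. The dihedral subgroups of order $2(p+1)$ are maximal. Any two distinct subgroups of order $p$ generate $\PSL_2(p)$, and this group is also generated by two elements of orders $2$ and $3$.

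\section{Proof of Theorem~\ref{exist}}

If $\ell\equiv1\pmod3$, set $u=(k/\ell+1)/2$, $c=3$ and $b=3u$. Then $u\equiv1\pmod3$. Otherwise $\ell\equiv5\pmod{12}$, and we set $u=(k/\ell+1)/6$, $c=4$ and $b=8u$. Then $u$ is an odd integer. In both cases $\ell\nmid u$ by hypothesis. Define
\[
G=\gen t\rtimes\gen y\cong\Z_\ell\rtimes\Z_b,
\]
where $y$ induces an automorphism of order $c$. The elements $ty^{b/c}$ and $y$ have orders $c$ and $b$, and they generate $G$. By Proposition~\ref{pair}, $G$ has a non-orientable action of area $1-1/c-1/b$. Its Euler characteristic is $-\ell(b-b/c-1)=-k$. We show that no non-orientable action has smaller area.

The group $G$ has at most one involution, which is central, so no action has corners. The Frobenius group $F=G/Z(G)$ is not dihedral, and every element that survives in $F$ has order at least $c$. By Proposition~\ref{survive}, an action of area less than $1-1/c$ has $\nu=-1$ and two cone points whose generators $x_1,x_2$ survive in $F$. There is no third cone point, since $-1+2(1-1/c)+\frac12>1-1/c$.

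Moreover $x_1$ and $x_2$ generate $G/G'$. Otherwise $G/G'\gen{x_1,x_2}$ would have order $2$ and be generated by the reflection or by $d_1$, and the surface would be orientable. The group $\Z_u$ is a direct factor of $G$ of order prime to its index. If $u_i$ is the order of the component of $x_i$ in $\Z_u$, we therefore have $\lcm(u_1,u_2)=u$.

For $c=3$ we get
\[
\frac1{m_1}+\frac1{m_2}\le\frac1{3u_1}+\frac1{3u_2}\le\frac13+\frac1{3u}.
\]
For $c=4$ we may assume that $m_1\ge8u_1$ and $m_2\ge4u_2$. Then $1/m_1+1/m_2$ is at most $\frac14+\frac1{8u}$ if $u_2=1$, and at most $\frac18+\frac1{12}<\frac14$ if $u_2>1$. In all cases the area is at least $1-1/c-1/b$, and so $\cc(G)=k+2$. Taking $k=17\cdot41$ and $\ell=17$ gives $\cc(\Z_{17}\rtimes\Z_{56})=699$.

Finally, let $k+2\le X$ be a gap. Then $k\equiv1\pmod{12}$ by~\cite{EM,EGM}; see also~\cite{BEM}. Let $\mathcal P$ be the set of primes $\ell\not\equiv11\pmod{12}$ with $\log X<\ell\le X$. If some $\ell\in\mathcal P$ divides $k$, then $k=\ell(\ell j-1)$ for some $j\ge1$. The number of such $k$ is at most $\sum_{\ell>\log X}2X/\ell^2=O(X/\log X)$. By Brun's sieve~\cite[Theorem 2.2]{HR}, the number of $k\le X$ with no prime divisor in $\mathcal P$ is $O\big(X\prod_{\ell\in\mathcal P}(1-1/\ell)\big)$. Mertens' theorem for arithmetic progressions now gives the stated bound. \qed

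\section{Proof of Theorem~\ref{main}}

Throughout this section
\[
k=8881=83\cdot107 .
\]
Note that $k\equiv1\pmod{12}$ and that $k+1=2\cdot4441$, where $4441$ is a prime congruent to $1$ modulo $4$.

Suppose that $\cc(G)=k+2$, and fix an action on the non-orientable surface of this genus. Its area $\mu=k/|G|$ is at most the area of any other non-orientable action of $G$. Cyclic and dihedral groups act on the projective plane, so $G$ is neither. The numerator of $\mu$ divides $k$, and in particular
\begin{equation}\label{values}
\mu\notin\Big\{\frac5{12},\frac{11}{12},\frac{11}{24},\frac7{30},\frac{17}{40},\frac{27}{56},\frac{29}{60}\Big\}.
\end{equation}

Let $L$ be the least common multiple of the orders of the stabilisers of the branch points, and let $d=|G|/L$. Then $L\mu$ is an integer and
\begin{equation}\label{dL}
k=d\cdot L\mu .
\end{equation}
So for every prime other than $83$ and $107$ that divides $|G|$, some such stabiliser contains a Sylow subgroup. Call an odd prime divisor of $|G|$ \emph{branched} if it divides $L$, and \emph{unbranched} otherwise. Only $83$ and $107$ can be unbranched, and if both are, then $\mu=1/L$. We begin with two lemmas.

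\begin{lem}\label{large}
The order of $G$ is not divisible by $83^2$, $107^2$, $83\cdot41$ or $107\cdot53$.
\end{lem}

\begin{proof}
Suppose that $|G|=\pi\rho w$, where $\pi\in\{83,107\}$ and $\rho\in\{\pi,(\pi-1)/2\}$, and put $\pi'=k/\pi$. Then $w\mu=\pi'/\rho$, and $\rho$ is branched by~\eqref{dL}.

Call a branch point \emph{large} if its order is divisible by $\pi$ or $\rho$. Let $\mu_0$ be the number obtained from $\mu$ by raising the weights of the large cone points to $1$ and those of the large corners to $\frac12$. Let $W$ be the sum of these raised weights. The stabilisers of the other branch points have orders dividing $w$, and $w$ is even if there is a corner. So $M=w\mu_0$ is a positive integer, and
\[
0<\rho M-\pi'=\rho w(\mu_0-\mu)\le wW .
\]

If $W\ge\frac32$, then $\mu_0\ge W-1\ge W/3$. If $W=1$, then $\mu_0\ge\frac14$, because $\mu_0>0$ and every weight is at least $\frac14$. If $W=\frac12$, then $\mu_0\ge\frac18$ unless the quotient is a triangle $(2,3,n)$. Apart from this exception, $wW\le4M$.

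In the exceptional case $\rho\mid n$ and $\rho M-\pi'=6M\rho/n$. If $n=\rho$, then $\rho-6\in\{35,47,77,101\}$ divides $\pi'$, which is false. Hence $n\ge2\rho$. In all cases we obtain
\[
(\rho-4)M\le\pi'<\rho M .
\]
No integer $M$ satisfies this for $(\rho,\pi')=(83,107)$, $(107,83)$, $(41,107)$ or $(53,83)$.
\end{proof}

\begin{lem}\label{cubic}
The equation $2n_1n_2n_3-n_1n_2-n_2n_3-n_3n_1=k$ has no solution in pairwise coprime positive integers with $4\mid n_3$.
\end{lem}

\begin{proof}
Let $c$ be the least of the $n_i$, and let $u,v$ be the other two. The equation is equivalent to
\[
\big((2c-1)u-c\big)\big((2c-1)v-c\big)=N_c:=(2c-1)k+c^2 .
\]
If $c=1$, then $n_3-1\equiv3\pmod4$ divides $2\cdot4441$, which is impossible. If $c\ge16$, the left side of the original equation is at least its value $9437$ at $(17,19,16)$. Also $c\not\equiv2\pmod4$. For the remaining values, the prime factorisations of $N_c$ are as follows.
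\[
\begin{array}{r|l@{\qquad\qquad}r|l}
c&N_c&c&N_c\\ \hline
3&2\cdot53\cdot419&9&2\cdot47\cdot1607\\
4&11\cdot5653&11&2\cdot23\cdot4057\\
5&2\cdot7\cdot5711&12&7\cdot29201\\
7&2\cdot57751&13&2\cdot7\cdot59\cdot269\\
8&133279&15&2\cdot11\cdot11717
\end{array}
\]
The smaller of the two factors lies between $2c(c-1)$ and $\sqrt{N_c}$, and is congruent to $-c$ modulo $2c-1$. The only divisors in this range are $53$ and $106$ for $c=3$, and $413$ for $c=13$. None of them satisfies the congruence.
\end{proof}

\head{Proof of Theorem~\ref{main}.}
By~\eqref{dL} and Lemma~\ref{large}, Proposition~\ref{structure} applies to $G$. The lemma has two further consequences. For every branched prime $\ell$, the order of some branch point is divisible by the full $\ell$-part of $|G|$. Also, an element of $G$ that normalises a subgroup of order $83$ or $107$ either centralises or inverts it.

In each reduced decomposition below, $a=|A|$ and $t$ is a generator of $A$.

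\head{Case 1:} $G=A\rtimes\gen y$.

Here $a>1$. Let $b=o(y)$, and let $z=y^{b/2}$ if $b$ is even. Propositions~\ref{pair} and~\ref{lift} give
\begin{equation}\label{one}
\mu\le1-\frac2b,\qquad\text{and}\qquad\mu<1-\frac1{o(x)}\ \text{ whenever $x$ survives in every $F_\ell$.}
\end{equation}

Suppose that $|G|$ is even. All involutions are conjugate to $z$, and all corners have odd order. Call an element \emph{odd} if it lies outside the unique subgroup of index $2$, that is, if the cyclic group it generates contains a Sylow $2$-subgroup. Reducing $k=|G|\mu$ modulo $2$ shows that the number of odd $x_i$ is odd. The product relation then shows that $S/G$ has boundary.

\head{Claim 1.} \emph{If $b$ is even and $z$ inverts $A$, then $\mu<\frac12-\frac1b-\frac1{2a}$.}

Take a disc with one cone point, with generator $y$, and one corner, with $c_0=tz$. The corner has order $a$. The action is non-orientable because $c_0$ is conjugate to a power of $y$. Its area is the stated bound, and $|G|$ times this area equals $(a-1)(b/2-1)-1$. This number is $3$ modulo $4$. Indeed, either $b/2-1$ is even, or $-1$ is a square modulo $a$ and so $a\equiv1\pmod4$. Since $k\equiv1\pmod4$, the inequality is strict.

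\head{Claim 2.} \emph{We have $\nu=-1$, and there are exactly two cone points and no corners.}

First assume that $b$ is even and $z$ inverts $A$. By Claim~1, the quotient is a disc with one or two cone points. Suppose that there is just one. Then $x_1$ is odd and generates $G/A$, so $m_1\ge b$. There must be a corner, since $G$ is not abelian. If there is only one, then $G=\gen{x_1,c_0}$, and the corner has order $o([c_0,x_1])=a$. If there are more, then $\mu\ge\frac23-\frac1b$. Both possibilities contradict Claim~1. So there are two cone points. If there were also a corner, then $\mu<\frac12$ would force $m_1=m_2=2$, and both $x_i$ would be odd.

Now assume that no involution survives in some $F_\ell$. We apply Proposition~\ref{survive} to every such quotient. In any other $F_\ell$, the involutions survive, and hence so do all odd elements. If $\nu=0$, then $\mu<1$ shows that there is exactly one cone point. Its generator survives in every $F_\ell$, and $\mu\ge1-1/m_1$ contradicts~\eqref{one}. So $\nu=-1$, and at least two cone points have order at least $3$.

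If there are more than two cone points, then $\mu<1$ forces their orders to be $2,3,m$ with $3\le m\le5$. Then $b$ divides $\lcm(6,m)$, and $\mu\ge\frac76-\frac1m>1-\frac2b$, contrary to~\eqref{one}. So there are exactly two. If there is also a corner, we may assume that $x_1$ is odd. Then $x_1$ survives in every $F_\ell$, while $\mu\ge\frac43-\frac1{m_1}-\frac1{m_2}\ge1-\frac1{m_1}$. This again contradicts~\eqref{one}, and Claim~2 is proved.

\medskip
We now have $\mu=1-1/m_1-1/m_2$. If $|G|$ is odd, then $d_1\in\gen{x_1x_2}$. If $|G|$ is even, then $x_1x_2$ is odd and commutes with the reflection, which therefore lies in $\gen{x_1x_2}$. In both cases $G=\gen{x_1,x_2}$.

For each prime $\ell\mid a$, exactly one of $x_1,x_2$ centralises $A_{(\ell)}$. For if neither does, then $\ell$ is unbranched, so both invert $A_{(\ell)}$ and both are odd. Thus every prime divisor of $a$ is branched. Since $b\mid\lcm(m_1,m_2)$, we obtain $|G|=\lcm(m_1,m_2)$.

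Suppose that a prime $r$ divides both $m_1$ and $m_2$. Then $r\mid b$, and we may assume that $\gen{x_1}$ contains a Sylow $r$-subgroup. Let $v$ be the $r$-part of $x_2$. If $v$ acted non-trivially on some $A_{(\ell)}$, then so would both $x_1$ and $x_2$. Hence $v$ is central, and it lies in $\gen{x_1}$. The generating pair $x_1,x_2v^{-1}$ then gives a smaller area, a contradiction.

Therefore $|G|=m_1m_2$ and $(m_1-1)(m_2-1)=k+1$. So $\{m_1,m_2\}$ is $\{2,8883\}$ or $\{3,4442\}$. In the first case the generator of order $2$ survives in every $F_\ell$, so $z$ inverts $A$. But $\mu=\frac12-\frac2{ab}$ contradicts Claim~1.

In the second case $|G|=2\cdot3\cdot2221$, where $2221$ is prime, and $\mu>\frac12$. The generator of order $3$ survives in every $F_\ell$. Hence either $a=3$ and $z$ inverts $A$, or $a=2221$ and this generator generates $G$ together with a conjugate of $y$, which has order $6$. Both alternatives give $\mu\le\frac12$, a contradiction.

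\head{Preparation for Cases 2 and 3.}
Let $G=A\rtimes(B\times T)$ with $T$ dihedral of order $2f$, and let $b=|B|$. Let $\sigma_1,\sigma_2$ be involutions generating $T$, and let $\sigma_3$ be the involution of $\gen{\sigma_1\sigma_2}$. Every involution of $G$ is conjugate to exactly one $\sigma_i$, and we call $i$ its \emph{class}.

Reducing $k=|G|\mu$ modulo $2$ shows that the number of corners of order divisible by $f$ is odd. These \emph{full} corners are the corners between different classes if $f=2$, and the corners between classes $1$ and $2$ if $f\ge4$. So some boundary component has an odd number of full corners. All three classes occur on it, and its corners have total weight at least $\frac34$.

By Proposition~\ref{lift}, $G$ is $2$-generated, so $\mu<1$. If $T$ centralised some $A_{(\ell)}$, then $F_\ell$ would have odd order, and Proposition~\ref{survive} would give $\mu\ge\frac13+\frac34$. Hence $A=A_1\times A_2\times A_3$, where
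\begin{itemize}
\item $A_1$ is centralised by $\sigma_1$ and inverted by $\sigma_2$;
\item $A_2$ is inverted by $\sigma_1$ and centralised by $\sigma_2$;
\item $A_3$ is inverted by both.
\end{itemize}
Write $a_i=|A_i|$ and $t=t_1t_2t_3$ with $t_i\in A_i$. The prime divisors of $a_i$ are said to have \emph{type} $i$. Let $I=\{1,2,3\}$ if $f=2$, and $I=\{1,2\}$ if $f\ge4$.

If $a_i=1$ for some $i\in I$, then $\sigma_i$ survives in every $F_\ell$ and belongs to a generating pair. Thus
\begin{equation}\label{half}
a_i=1\text{ for some }i\in I\quad\Longrightarrow\quad\mu<\tfrac12 .
\end{equation}

Next let $\beta$ generate $B$, and let $e=\sigma_1\beta t$. Then $o(e)\le2ba_1$. Take a disc with one cone point, with generator $e^{-1}$, and with reflections
\[
\sigma_1,\qquad\sigma_2,\qquad\sigma_3^{t_2}=\sigma_3^{t_2t_3},\qquad\sigma_1^{e}=\sigma_1^{t_2t_3}.
\]
The corners have orders $f,2,2$, and these elements generate $G$ by Proposition~\ref{lift}. Any action with reflections of all three classes is non-orientable, since no homomorphism sends all $\sigma_i$ to $-1$. By symmetry we get
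\begin{equation}\label{cone}
\mu\le1-\frac1{2f}-\frac1{2ba_i}\qquad(i\in I).
\end{equation}

We shall also use the following remarks. A prime $\ell\mid a$ can divide the order of a corner only if both adjacent reflections invert $A_{(\ell)}$. If the quotient is a disc and all cone points have order $2$, then $G$ is generated by involutions, so $b=1$. Finally, suppose that the quotient is a polygon. Then at least two reflections invert $A_{(\ell)}$, since $F_\ell$ is not cyclic. If the reflections inverting $A_{(\ell)}$ are consecutive, then $\ell$ is branched, for otherwise they would have a common fixed point in $F_\ell$.

\head{Case 2:} $G=A\rtimes(B\times T)$ and $f=2$.

Assume first that $b=1$. The reflections $\sigma_1t_2$, $\sigma_2t_3$, $\sigma_3t_1$ define a non-orientable action whose quotient is a triangle $(2a_1,2a_2,2a_3)$. Its area is
\[
\mu_1=\frac12-\frac1{4a_1}-\frac1{4a_2}-\frac1{4a_3},
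\]
and $|G|\mu_1=2a_1a_2a_3-a_1a_2-a_2a_3-a_3a_1\equiv3\pmod4$. Hence $\mu<\mu_1<\frac12$, and our quotient is a disc with at most one cone point.

If it is a triangle, then $2a_i$ divides the order of the corner opposite the side of class $i$, and so $\mu\ge\mu_1$. If it is a quadrilateral, we may assume that the classes are $1,1,2,3$. Let $n\ge3$ be the odd order of the corner between the two sides of class $1$. Let $2n_i$ be the order of the corner between the two classes other than $i$. Then $a_1\mid n_1$, $a_2\mid nn_2$, $a_3\mid nn_3$, and
\[
\mu=1-\frac1{2n}-\frac1{4n_1}-\frac1{4n_2}-\frac1{4n_3}.
\]
If $n_2n_3>1$, then $\mu\ge\frac12-\frac1{4a_1}>\mu_1$. Otherwise $a_2a_3\mid n$, and $\mu\ge\frac12-\frac1{4a_1}-\frac1{2a_2a_3}\ge\mu_1$.

So the quotient is a pentagon, or has one cone point and three corners. Then $\mu\ge\frac14$, and $\mu<\mu_1$ shows that all $a_i>1$. By~\eqref{values} and $\mu<\frac12$, the only possibilities are a pentagon $(2,2,2,2,n)$, and a cone point of order $2$ with corners $(2,2,n)$. In both $n$ is even, $L=2n$ and $L\mu=n-1$. The primes dividing $n/2$ all have the same type, so the primes of two types are unbranched. Thus $L\mu=1$ and $n=2$. But then all three types are unbranched, which is impossible.

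Now assume that $b>1$. By~\eqref{cone}, $\mu<\frac34$. So the quotient is a disc with exactly one cone point, and its order $m$ is divisible by $b$. The corners have total weight less than $\frac34+\frac1m\le\frac{13}{12}$. As an odd number of them have even order, they are $(2,2,2n)$ with $n$ odd. Thus $\mu=1-\frac1{4n}-\frac1m$, and $\mu>\frac12$ by~\eqref{values}.

It follows from~\eqref{half} that all $a_i>1$. Since $\mu\ne1/L$, at most one prime is unbranched. The corners involve primes of at most one type, so $m$ must be divisible by a prime divisor of $a$.

If $n>1$, then $\mu<\frac34$ gives $m\le5$, so $m=b$. If $n=1$ and $m$ is odd, then $L\mu=3m-4\equiv2\pmod3$ divides $k$. So $m$ is $29$ or $37$, and again $m=b$. Both conclusions are impossible, because $\gcd(a,b)=1$. If $n=1$ and $m$ is even, then $x_1$ acts non-trivially on all Sylow subgroups of two of the $A_i$. The corresponding primes are unbranched, a contradiction.

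\head{Case 3:} $G=A\rtimes(B\times T)$ and $f\ge4$.

Now $\sigma_3$ is central in $G$, and a corner next to it has order $2$. On the boundary component found above, fix a full corner, of order $n$, and the two corners next to one side of class $3$. Call all other corners \emph{extra}. The odd prime divisors of $n$ have type $3$.

Write $\mu=R-\frac1{2n}$. Then $R$ is the sum of $\nu+1$ and the weights of the cone points and extra corners. Since $n\ge f$, \eqref{cone} gives
\begin{equation}\label{R}
R\le1-\frac1{2ba_i}\quad(i=1,2),\qquad\text{with equality only if $n=f$.}
\end{equation}
In particular the quotient is a disc.

We need one more construction. Let $b=1$, and let $a_3=u_1u_2u_3$ be a factorisation into pairwise coprime factors. Choose $s_i\in A_3$ of order $u_i$. The reflections
\[
\sigma_3,\qquad\sigma_1t_2s_2,\qquad\sigma_1,\qquad\sigma_2s_3,\qquad\sigma_2s_3t_1s_1
\]
define a non-orientable action whose quotient is a polygon $(2,a_2u_2,fu_3,a_1u_1,2)$. Here a repeated reflection, and the corresponding entry $1$, are to be omitted. Hence
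\begin{equation}\label{pent}
\mu\le1-\frac1{2a_1u_1}-\frac1{2a_2u_2}-\frac1{2fu_3}.
\end{equation}

Call the quotient \emph{standard} if it is a polygon whose sides are, in order, one of class $3$, one or two of class $1$, and one or two of class $2$. Suppose that this is so. Let $n_1$ be the order of the corner between the two sides of class $2$, with $n_1=1$ if there is only one such side. Define $n_2$ in the same way for class $1$.

Then $b=1$, all primes dividing $a$ are branched, and $\mu=1-\frac1{2n_1}-\frac1{2n_2}-\frac1{2n}$. We can choose the $u_i$ so that $a_1u_1\mid n_1$, $a_2u_2\mid n_2$ and $fu_3\mid n$. By~\eqref{pent}, all three divisibilities are equalities. So $n_1,n_2,n$ are pairwise coprime and $|G|=2n_1n_2n$, and $k=|G|\mu$ contradicts Lemma~\ref{cubic}.

Thus the quotient is not standard. It follows that there is a cone point or there are at least two extra corners. So $R\ge\frac12$ and $\mu\ge\frac38>1/L$, and at most one prime is unbranched.

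Suppose that $a_1=1$ or $a_2=1$, say $a_2=1$. By~\eqref{half}, $R<\frac58$. Hence either $R=\frac7{12}$ and $\mu=\frac{11}{24}$, which is excluded, or $R=\frac12$. In the latter case all branch points other than the chosen full corner have order $2$. Then $b=1$, and $n=fu_3$ with $u_3$ prime to $a_3/u_3$. Now~\eqref{pent} with $u_2=1$ gives $\mu<\frac12-\frac1{2n}$, a contradiction.

So $a_1,a_2>1$, and we may assume that all primes of type $1$ are branched. Since $R<1$, one of the following occurs.
\begin{enumerate}
\item[(i)] \emph{No cone point and two extra corners.} The pentagon has one side of class $3$ and two of each other class, and the two sides of class $2$ are adjacent. As the number of full corners is odd, it is standard, a contradiction.

\item[(ii)] \emph{No cone point and extra corners $(2,3,j)$ with $j=3,4,5$; or a cone point of order $3$ and an extra corner of order $2$.} In these four cases $R=\frac{11}{12},\frac{23}{24},\frac{59}{60},\frac{11}{12}$, while $a_1$ divides $3,3,15,3$, respectively. Also $b=1$; in the last case this is because $b\mid3$ and $a_1=3$. Each case contradicts~\eqref{R}.

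\item[(iii)] \emph{No cone point and extra corners $(2,2,j)$; or a cone point of order $2$ and an extra corner of order $j$.} Here $b=1$, $R=1-\frac1{2j}$ and $a_1\mid j$. So~\eqref{R} gives $j=a_1$ and $n=f$. Put $m=2a_1$.

\item[(iv)] \emph{One cone point, of order $m$, and no extra corner.} Here $ba_1\mid m$, so~\eqref{R} gives $m=ba_1$ or $2ba_1$. Therefore $a_2$ is an unbranched prime. The dihedral group $F_{a_2}$ is generated by the images of $x_1$ and of a reflection of class $1$, and the image of $x_1$ is not a translation. Hence $m$ is even. Thus $m=2ba_1$, and $n=f$ by~\eqref{R}.
\end{enumerate}
In (iii) and (iv) we have $\mu=1-\frac1{2f}-\frac1m$ and $L=fm$, and $a_2$ is unbranched. So $d$ is $83$ or $107$, and $L\mu=fm-m/2-f$ is the other of these primes. This means that
\[
(2f-1)(m-1)=2L\mu+1\in\{167,\,215\}.
\]
But $167$ and $215=5\cdot43$ have no divisor $2f-1$ with $f\ge4$ a power of $2$.

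\head{Preparation for Cases 4 and 5.}
Let $G$ be as in Proposition~\ref{structure}(3). Write $Q=G/K=A\rtimes\gen y$ and $b=o(y)$, and let $z=y^{b/2}$ if $b$ is even. The groups $F_\ell$ now refer to $Q$. Call $Q$ \emph{inverted} if $A=1$, or if $b$ is even and $z$ inverts $A$. If $Q$ is not inverted, then some $F_\ell$ has odd order, because $4\nmid b$.

The group $G$ is the fibre product of $Q$ and $G/O$ over $G/KO$. A subgroup that maps onto both $Q$ and $G/O$ meets $K$ in a non-trivial normal subgroup of $G$, and so equals $G$.

\head{Claim 3.} \emph{If $G/O\not\cong A_4$, then $\mu<1$. If in addition $Q$ is inverted, then $\mu<\frac12$.}

If $G/O\cong\PSL_2(p)$ with $p\ge5$, then $G=Q\times K$. Combine generators of $K$ of orders $2$ and $3$ with the pair $(ty,y)$, or with $(1,y)$ if $Q$ is inverted. If $G/O\cong\PGL_2(p)$, use the pair $(ty,y)$, or $(tz,y)$ if $Q$ is inverted. We combine it with generators of $\PGL_2(p)$ that both lie outside $\PSL_2(p)$, the first being an involution. For $p=3$, take a transposition and a $4$-cycle with the required distinct images in $S_3$. For $p\ge5$, take $\tau$ and $\tau u$, where $o(u)=p$ and $\tau$ is an outer involution not normalising $\gen u$. The claim follows from Proposition~\ref{pair}.

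\head{Case 4:} $G/O\cong A_4$ or $S_4$.

Let $G/O\cong A_4$. All involutions lie in $K$. So all corners have order $2$, and their number is odd because $k$ is odd. Since $G$ has no subgroup of index $2$, every action with reflections is non-orientable.

Suppose that $Q$ is cyclic. Then $G=K\rtimes\Z_b$ with $3\mid b$. It acts with quotient a disc having one cone point of order $b$ and one corner of order $2$, so $\mu\le\frac14-\frac1b$. Our quotient is then a disc with exactly one cone point, whose order is divisible by $b$. Hence equality holds, and $k=b-4\equiv2\pmod3$, a contradiction.

Suppose that $Q$ is not cyclic, and let $x,x'\in G$ generate $G$ modulo $K$, with $x$ not centralising $K$. Then $x$ lies in at most one complement to $K$. So for $1\ne v\in K$, one of the pairs $x,x'$ and $x,x'v$ generates $G$. Thus
\begin{equation}\label{a4}
\mu\le1-\frac1{o(x)}-\frac1{2o(x')}<1.
\end{equation}
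By Proposition~\ref{survive}, either $\nu=0$ and $\mu=\frac{11}{12}$, which is excluded, or the quotient is a disc with one corner and two cone points of orders $m_1,m_2\ge3$. Then $\mu=\frac54-\frac1{m_1}-\frac1{m_2}$. This contradicts~\eqref{a4}, applied to $x_1$ and $x_2$ in a suitable order.

Now let $G/O\cong S_4$. Then $Q$ maps onto $S_3$, so $3\mid a$. Hence $b/2$, and the order of any $F_\ell$ of odd order, are prime to $6$. Some corner has order divisible by $4$. It lies between a reflection in $K$ and one outside $K$. There is a second corner of this mixed kind on the same boundary component, and mixed corners have order $2$ or $4$. So the corners have total weight at least $\frac58$.

If $Q$ is not inverted, Proposition~\ref{survive} gives $\mu\ge\frac35+\frac58$, contrary to Claim~3. So $Q$ is inverted, $\mu<\frac12$, and the quotient is a disc. If $b>2$, there is a cone point whose order $m$ has a prime divisor at least $5$. Then $\mu<\frac12$ forces $\mu=\frac58-\frac1m$ with $m=5$ or $7$, contrary to~\eqref{values}.

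So $b=2$ and $Q$ is dihedral of order $2a$. Lift two generating involutions of $Q$ to involutions of $G$ with images $(1\,2)$ and $(2\,3)$, and adjoin $(1\,2)(3\,4)\in K$. This gives a non-orientable action with quotient a triangle $(2,4,a)$, so $\mu\le\frac18-\frac1{2a}$. Our quotient is therefore a triangle with two mixed corners. The two reflections at the third corner generate $Q$, so its order is divisible by $a$. Hence equality holds, and $k=a-4\equiv2\pmod3$, a contradiction.

\head{Case 5:} $G/O\cong\PSL_2(p)$ or $\PGL_2(p)$ with $p\ge5$.

Neither $83$ nor $107$ divides $|K|$. Indeed, $p\ne83,107$ by Lemma~\ref{large}, and $p\ge165$ would give $|G|>84k$. So for each prime divisor of $|K|$, some branch point stabiliser contains a Sylow subgroup of $G$.

Let $p\equiv\varepsilon\pmod4$ with $\varepsilon=\pm1$, and let $p'$ be a prime divisor of the odd number $(p+\varepsilon)/2$. Choose a corner $P_2$ whose stabiliser contains a Sylow $2$-subgroup, and branch points $P_p$ and $P_{p'}$ of orders divisible by $p$ and $p'$. The corresponding rotations have images in $G/O$ of orders dividing $p-\varepsilon$, $p$ and $p+\varepsilon$, respectively. So these three points are distinct, and their weights are at least $\frac14$, $\frac25$ and $\frac13$. Note also that every odd prime divisor of $|Q|$ is prime to $|K|$, and so is at least $5$.

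Suppose that $Q$ is not inverted. By Claim~3 and Proposition~\ref{survive}, $\nu=-1$ and two cone generators survive in an $F_\ell$ of odd order. If these cone points are $P_p$ and $P_{p'}$, then both have order at least $15$, and $\mu\ge-1+\frac{28}{15}+\frac14>1$. Otherwise $\mu\ge\frac35+\frac14+\frac13>1$. Both contradict Claim~3.

So $Q$ is inverted, $\mu<\frac12$, and the quotient is a disc. Suppose that $b$ has an odd prime divisor. Then this prime divides the order of some cone point. If that point is $P_p$ or $P_{p'}$, then $\mu\ge-1+\frac{14}{15}+\frac14+\frac13>\frac12$. Otherwise $\mu\ge-1+\frac45+\frac{59}{60}>\frac12$.

Hence $b\le2$. Thus either $G=K$, or $G/O\cong\PGL_2(p)$ and $Q$ is dihedral of order $2a$, with $a\ge1$. We show that $\mu\le\frac14$. If $G=K$, this follows from generation by elements of orders $2$ and $3$. If $G/O\cong S_5$, combine $(tz,z)$ with $(1\,2)$ and $(2\,3\,4\,5)$ to obtain generators of orders $2$ and $4$.

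If $G/O\cong\PGL_2(p)$ with $p\ge7$, take a dihedral subgroup $D$ of order $2(p+1)$. It is generated by an outer involution $\tau$ and an inner involution $\gamma$. The centraliser of $\gamma$ contains $(p-\varepsilon)/2\ge4$ outer involutions, and at most two of them lie in $D$. Choose one, $\tau'$, outside $D$. Since $D$ is maximal, the involutions $(z,\tau')$, $(tz,\tau)$ and $(1,\gamma)$ generate $G$. They define an action with quotient a triangle having a corner of order $2$, and it is non-orientable because $(1,\gamma)\in G'$. So $\mu\le\frac14$ here too.

This bound excludes cone points, and it excludes five or more corners. Four corners would have to be $(2,2,3,5)$, which gives the excluded value $\frac7{30}$. So the quotient is a triangle with corners $P_2,P_p,P_{p'}$. Their orders are divisible by $(p-\varepsilon)/2$, $p$ and $(p+\varepsilon)/2$, respectively. Hence
\[
\frac14\ge\mu\ge\frac12-\frac1{2p}-\frac1{p-1}-\frac1{p+1},
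\]
and so $p=5$ or $7$.

Since $|G|\ge4k$, we have $a>1$. At least two reflections lie outside $KO$, as they generate $Q$. Not all three do, as the action is non-orientable. The third lies in $K$, so the orders of the two corners next to it are orders of outer elements of $\PGL_2(p)$. These are even, so the two corners are $P_2$ and $P_{p'}$, and their orders are $p-\varepsilon$ and $6$. The corner $P_p$ has order $pa$. Therefore
\[
k=35a-12\quad(p=5),\qquad\text{or}\qquad k=119a-24\quad(p=7).
\]
These numbers are $2$ and $4$ modulo $7$, whereas $8881\equiv5\pmod7$. This contradiction completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BEM} A. Bacelo, J. J. Etayo and E. Mart\'inez. Filling gaps of the symmetric crosscap spectrum. {\em Mosc. Math. J.} {\bf 17} (2017), 357--369.

\bibitem{BNS} A. Breda d'Azevedo, R. Nedela and J. \v Sir\'a\v n. Classification of regular maps of negative prime Euler characteristic. {\em Trans. Amer. Math. Soc.} {\bf 357} (2005), 4175--4190.

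\bibitem{BEGG} E. Bujalance, J. J. Etayo, J. M. Gamboa and G. Gromadzki. {\em Automorphism Groups of Compact Bordered Klein Surfaces}, Lecture Notes in Math. 1439 (Springer, 1990).

\bibitem{CGS} M. Conder, N. Gill and J. \v Sir\'a\v n. Non-orientable regular maps with negative prime-power Euler characteristic. Preprint (2025), arXiv:2507.03667.

\bibitem{CPS} M. Conder, P. Poto\v cnik and J. \v Sir\'a\v n. Regular maps with almost Sylow-cyclic automorphism groups, and classification of regular maps with Euler characteristic $-p^2$. {\em J. Algebra} {\bf 324} (2010), 2620--2635.

\bibitem{CT} M. Conder and T. W. Tucker. The symmetric genus spectrum of finite groups. {\em Ars Math. Contemp.} {\bf 4} (2011), 271--289.

\bibitem{EGM} J. J. Etayo, G. Gromadzki and E. Mart\'inez. The symmetric crosscap number of the families of groups $DC_3\times C_n$ and $A_4\times C_n$. {\em Houston J. Math.} {\bf 38} (2012), 345--358.

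\bibitem{EM} J. J. Etayo and E. Mart\'inez. The symmetric cross-cap number of the groups $C_m\times D_n$. {\em Proc. Roy. Soc. Edinburgh Sect. A} {\bf 138} (2008), 1197--1213.

\bibitem{GW} D. Gorenstein and J. H. Walter. The characterization of finite groups with dihedral Sylow $2$-subgroups I--III. {\em J. Algebra} {\bf 2} (1965), 85--151, 218--270, 354--393.

\bibitem{HR} H. Halberstam and H.-E. Richert. {\em Sieve Methods} (Academic Press, 1974).

\bibitem{HFL} D.-D. Hou, Y.-Q. Feng and D. Leemans. Existence of regular $3$-polytopes of order $2^n$. {\em J. Group Theory} {\bf 22} (2019), 579--616.

\bibitem{Hu} B. Huppert. {\em Endliche Gruppen I} (Springer, 1967).

\bibitem{Is} I. M. Isaacs. {\em Finite Group Theory} (American Mathematical Society, 2008).

\bibitem{LT} X. Li and Y. Tian. A classification of regular maps with Euler characteristic $-pq$. Preprint (2026), arXiv:2601.14635.

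\bibitem{May} C. L. May. The symmetric crosscap number of a group. {\em Glasgow Math. J.} {\bf 43} (2001), 399--410.

\bibitem{MZ} C. L. May and J. Zimmerman. There is a group of every strong symmetric genus. {\em Bull. London Math. Soc.} {\bf 35} (2003), 433--439.

\bibitem{Si} D. Singerman. Automorphisms of compact non-orientable Riemann surfaces. {\em Glasgow Math. J.} {\bf 12} (1971), 50--59.

\bibitem{Su} M. Suzuki. On finite groups with cyclic Sylow subgroups for all odd primes. {\em Amer. J. Math.} {\bf 77} (1955), 657--691.

\bibitem{Tu} T. W. Tucker. Symmetric embeddings of Cayley graphs in nonorientable surfaces. In {\em Graph Theory, Combinatorics, and Applications} (Wiley, 1991), 1105--1120.

\end{thebibliography}
\end{document}
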